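# Leave-subject-out cross-validation as a selector of penalty parameters and working correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leave-subject-out cross-validation (LsoCV) is used to choose both the penalty parameters and the working correlation in penalized spline models for longitudinal data. Xu and Huang (2012) showed that it tracks the squared error loss at one nonrandom candidate. We prove that it does so uniformly over any fixed number of penalty parameters and over possibly infinite-dimensional families of working correlations, so that its minimizer attains the oracle loss. For bounded clusters and well-conditioned correlations, little more than two moments is needed. For growing clusters, we show that the conditions of Xu and Huang do not imply optimality, even with one penalty, Gaussian errors and the correct correlation. Under Gaussian errors, the missing factor is exactly the logarithm of the condition number.

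## 1. Introduction

Flexible regression methods for longitudinal data leave two choices to the analyst: how much to smooth, and how to weight the measurements within a subject. The leave-subject-out cross-validation of Rice and Silverman (1991) can make both without a model for the dependence. This paper asks when the choice that it makes is as good as the best one.

There are $n$ independent subjects. Subject $i$ has a response vector $y_i=\mu_i+\varepsilon_i$ of length $n_i$, with $E\varepsilon_i=0$ and $\operatorname{cov}(\varepsilon_i)=\Sigma_i$. Covariates are treated as fixed. The mean is modeled as a linear part plus $m$ smooth components, each expanded in a basis, and is fitted by minimizing

$$\sum_{i=1}^n (y_i-X_i\beta)^TW_i^{-1}(y_i-X_i\beta)+\sum_{k=1}^m\lambda_k\beta^TS_k\beta. \tag{1}$$

The $W_i$ are working correlation matrices. The positive semi-definite matrix $S_k$ involves only the coefficients of the $k$th component, and $\lambda_k=\infty$ stands for the constraint $S_k\beta=0$. The number $m$ is fixed, and everything else may change with $n$. We impose no orthogonality between components, and the model need not be correct.

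Xu and Huang (2012, Theorem 2.2) proved that, for a predetermined $W$ and a nonrandom $\lambda$, the LsoCV score equals the loss up to a term free of $(W,\lambda)$ and a negligible remainder. A pointwise statement does not control the minimizer, which is random. Our goal is the uniform statement, jointly in $W$ and $\lambda$, together with the limits of its validity.

For independent data, Li (1986) proved uniform optimality of generalized cross-validation over one ridge parameter. Li (1987) and Andrews (1991) treated cross-validation over discrete sets under conditions linking the moments to the number of candidates. Gao et al. (2016) gave a result of that kind for LsoCV model averaging. Kneip (1994) and Bellec and Yang (2019) obtained dimension-free bounds for ordered smoothers, which are symmetric and commute. The smoothers defined by (1) have neither property. Arlot and Bach (2009) and Barnhard (2026) studied criteria of the $C_L$ type under Gaussian errors. For dependent data, Gu and Ma (2005) and Han and Gu (2008) assumed a parametric correlation structure. Young and Shah (2023) selected working covariances for estimating a scalar parameter. To our knowledge, none of this work gives the optimality of LsoCV over a continuum of working correlations, or the thresholds found below.

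Section 2 states the optimality results, and Section 3 shows that their main conditions are sharp. Proofs are in the Appendix.

## 2. Leave-subject-out cross-validation

### 2.1. Loss function

Stack the data as $Y=\mu+\varepsilon$, and let $W$ and $\Sigma$ be the block diagonal matrices with blocks $W_i$ and $\Sigma_i$. The candidates $\theta=(W,\lambda)$ range over a nonrandom set $\Theta\subset\mathcal W\times[0,\infty]^m$. Write $AY$ for the fitted vector, and put

$$D=\operatorname{diag}(A_{11},\dots,A_{nn}),\qquad F=(I-D)^{-1},\qquad b=(I-A)\mu,\qquad \hat e=(I-A)Y.$$

We use $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The loss and the risk are

$$nL(\theta)=\|b-A\varepsilon\|^2,\qquad nR(\theta)=\|b\|^2+\|A\Sigma^{1/2}\|_F^2 .$$

By the shortcut formula of Xu and Huang (2012, Lemma 3.1), $n\operatorname{LsoCV}(\theta)=\|F\hat e\|^2$. Its expectation is $\operatorname{tr}\Sigma+nR^-(\theta)$, where

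$$nR^-(\theta)=\|Fb\|^2+\|F(A-D)\Sigma^{1/2}\|_F^2$$

is the total risk of the leave-subject-out predictions. All our positive results follow from the convergence to zero of

$$\Delta_n=\sup_{\theta\in\Theta}\frac{|L-R|+|\operatorname{LsoCV}-\varepsilon^T\varepsilon/n-R^-|}{R}.$$

### 2.2. Regularity conditions

Let $\xi=\lambda_{\max}(\Sigma W^{-1})\lambda_{\max}(W)$. The conditions of Xu and Huang are the following.

- **(X1)** $E(u^T\Sigma_i^{-1/2}\varepsilon_i)^4\le K_0$ for all $i$ and all unit vectors $u$.
- **(X2)** $\max_i\operatorname{tr}A_{ii}=O(\operatorname{tr}A/n)=o(1)$.
- **(X3)** $\xi=o(nR)$.
- **(X4)** $\xi(\operatorname{tr}A)^2/n=o(\|A\Sigma^{1/2}\|_F^2)$.
- **(X5)** $\|W\|\|W^{-1}\|(\operatorname{tr}A/n)^2=o(1)$.

Their Condition 2(ii) is a consequence of (X2).

Put $T=\max_i n_i$. Let $\kappa\ge2$ be such that the eigenvalues of $\Sigma$ and of every $W\in\mathcal W$ lie in $[1/\kappa,\kappa]$. Let $\mathcal N(\eta)$ be the least number of sets of operator-norm diameter at most $\eta$ that cover $\mathcal W$. Define

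$$J=\int_0^\infty\sqrt{\log\mathcal N(\eta)}\,d\eta,\qquad \delta_n(\tau)^2=\max_iE\big[\|\varepsilon_i\|^2\mathbf 1\{\|\varepsilon_i\|>\tau\}\big].$$

Our conditions are as follows.

- **Condition A.** $\|F\|\le C_0$ for all $\theta\in\Theta$ and all $n$.
- **Condition B.** $\int_1^\infty\sup_n\delta_n(\tau)^2\,d\tau/\tau<\infty$.
- **Condition C.** $1+J^2=o(\inf_\Theta nR)$.

When $\kappa$ is bounded, Condition A only keeps the leverages away from one. They need not be small or balanced.

Condition B holds if the $\|\varepsilon_i\|$ have bounded moments of some order above two. For errors with a common distribution, it reads $E\|\varepsilon_i\|^2\log_+\|\varepsilon_i\|<\infty$. Together with bounded $\kappa$, it forces $T$ to be bounded.

When $J$ and $\kappa$ are bounded, Condition C is just (X3). In particular, it contains no logarithm of $n$ or of the number of basis functions.

### 2.3. An example: splines with a nonparametric working correlation

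Suppose that $T$ and $\kappa$ are bounded. Let $H_X$ be the orthogonal projection onto the column space of the design, and assume Huber's condition $h_X=\max_i\|(H_X)_{ii}\|\to0$. Since $A=H_XA$, we have $A_{ii}=(H_X)_{i\cdot}A_{\cdot i}$, where a dot indicates a full row or column of blocks. Also $\|(H_X)_{i\cdot}\|^2\le h_X$ and $\|A\|\le\kappa$. Therefore

$$\|D\|\le\kappa h_X^{1/2},\qquad \|D\Sigma^{1/2}\|_F^2\le h_X\,nR \tag{2}$$

for every $W\in\mathcal W$ and every $\lambda\in[0,\infty]^m$.

Now let $W_i$ have off-diagonal entries $c(|t_{ij}-t_{ik}|)$, where the $t_{ij}$ are observation times in a bounded interval. Let $c$ range over all functions in a Hölder ball of exponent $\alpha>1/2$ that respect the eigenvalue bounds. The classical entropy bound $\log\mathcal N(\eta)=O(\eta^{-1/\alpha})$ shows that $J$ is bounded.

Under Condition B and $\inf nR\to\infty$, the results below then show that LsoCV selects all $m$ penalty parameters and the whole correlation function optimally.

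### 2.4. Optimality of leave-subject-out CV

**Theorem 2.1.** *If $\kappa$ is bounded and Conditions A–C hold, then $\Delta_n\to0$ in probability.*

The next theorem allows $T$ and $\kappa$ to grow. Put $\rho=\inf_\Theta nR/\xi$.

**Theorem 2.2.** *Assume Condition A.*

*(a) Let the errors be Gaussian, and suppose that $\log\mathcal N(\eta)\le d\log(\kappa/\eta)$ for $0<\eta\le1$, where $d\ge1$ may depend on $n$. If $d\log\kappa=o(\rho)$, then*

$$\Delta_n=O_p\Big(\sqrt{(d\log\kappa+\log\rho)/\rho}\Big).$$

*(b) There is an absolute constant $c$ such that (X1) and $(\kappa T)^c(1+J^2)=o(\inf_\Theta nR)$ imply $\Delta_n\to0$ in probability.*

In (a), a family lying in an affine space of dimension $d_0\ge1$ has $d\le4d_0$. Thus, for bounded $\kappa$, an unstructured $T\times T$ working correlation can be selected whenever $T^2=o(\inf nR)$.

For a single candidate, no restriction on $\kappa$ or $T$ is needed.

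**Proposition 2.1.** *Let $\Theta$ consist of one candidate. Assume Condition A, uniform integrability of the variables $(u^T\Sigma_i^{-1/2}\varepsilon_i)^2$ with $\|u\|=1$, and $\xi(1+\max_i\operatorname{tr}A_{ii})=o(nR)$. Then $\Delta_n\to0$ in probability.*

It remains to compare $R^-$ with $R$, a deterministic step that goes back to Li (1987) and Andrews (1991).

**Corollary 2.1.** *Suppose that $\Delta_n\to0$ in probability.*

*(i) The uniform equivalence*

$$\sup_\Theta\frac{|\operatorname{LsoCV}-L-\varepsilon^T\varepsilon/n|}{L}\to0\quad\text{in probability} \tag{3}$$

*holds if and only if $\sup_\Theta|R^-/R-1|\to0$.*

*(ii) Under (3), if $\hat\theta$ minimizes LsoCV over a possibly data-dependent set $\hat\Theta\subset\Theta$, then*

$$L(\hat\theta)\Big/\inf_{\hat\Theta}L\to1\quad\text{in probability}.$$

*(iii) If $\sup_\Theta\|D\|\to0$, then (3) holds if and only if $\sup_\Theta\|D\Sigma^{1/2}\|_F^2/(nR)\to0$. Both limits hold if (X2), (X4) and (X5) hold uniformly on $\Theta$. In the setting of Theorem 2.1, the two limits also give (3) and (ii) for the fast approximation $\operatorname{LsoCV}^*=(\|\hat e\|^2+2\hat e^TD\hat e)/n$ of Xu and Huang.*

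**Remark 1.** Proposition 2.1 and Corollary 2.1 contain Theorem 2.2 of Xu and Huang. By Theorem 2.1, when $T$, $\kappa$ and $J$ are bounded, their conditions, imposed uniformly, do imply optimality of the minimizer.

**Remark 2.** Taking $\hat\Theta=\{\theta\in\Theta:W=\hat W\}$ covers a working correlation $\hat W\in\mathcal W$ estimated from the same data. The estimator $\hat W$ need not converge.

## 3. Sharpness of the conditions

One would like (X1)–(X5), imposed uniformly, to imply optimality with no further hypothesis. This is false.

**Theorem 3.1.** *In each case below there is a sequence of problems with $n\to\infty$ that satisfies (X1)–(X5) uniformly on $\Theta$. Let $\hat\theta$ minimize LsoCV over $\Theta$.*

*(a) Fix $a>0$. The errors are Gaussian, $m=1$, $n_i=T\to\infty$, and $\Theta=\{W\}\times[0,\infty]$, where $W$ is the true correlation, compound symmetry with coefficient $1/2$. We have $\kappa=T+1$ and $\rho\ge a\log T$, yet with probability tending to one,*

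$$L(\hat\theta)\ge\{1+1/(30a)\}\inf_\Theta L .$$

*(b) In the same setting, but with non-Gaussian errors, $\rho\ge T^{1/20}$ and $L(\hat\theta)\ge1.1\inf_\Theta L$ with probability tending to one.*

*(c) Fix $0<a<1$. The errors are standard Gaussian, $n_i=2$, $\kappa=2$ and $J^2\le a\inf_\Theta nR$, yet $L(\hat\theta)/\inf_\Theta L$ converges in probability to a constant larger than one.*

Part (a) shows that the factor $\log\kappa$ in Theorem 2.2(a) has the exact order. It also shows that the loss ratio can exceed any given constant. Part (b) shows that, under four moments, a power of $\kappa T$ is unavoidable in Theorem 2.2(b). Part (c) shows that $J^2=o(\inf nR)$ cannot be relaxed to $J^2\le a\inf nR$, however small $a$ is.

These are worst-case statements over designs. We have not determined the best exponent in Theorem 2.2(b), and we do not claim that the logarithm implicit in Condition B is necessary.

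## Appendix: Technical proofs

We first give three lemmas, then prove the results of Section 2, and finally construct the counterexamples.

Throughout, $C$ depends only on $m$ and $C_0$, and $M$ denotes a quantity $C\kappa^c$ with $c$ absolute. Both may change from line to line. We write $V=W^{-1}$.

The matrix $A$ at a boundary value of $\lambda$ is a limit of such matrices at interior values, and the statistics in $\Delta_n$ are continuous in $A$. It therefore suffices to prove probability bounds for finite $\Theta$ with $0<\lambda_k<\infty$, provided that they do not depend on $|\Theta|$. We assume this form of $\Theta$ until the proof of Corollary 2.1.

Besides symmetrization and the Sudakov–Fernique and Efron–Stein inequalities, we use three published results.

**(T1)** If $s$ is uniform on $\{-1,1\}^n$ and $\mathcal C$ is convex, then $P(s\in\mathcal C)\,E\exp\{\operatorname{dist}(s,\mathcal C)^2/16\}\le1$ (Talagrand, 1995, Theorem 4.1.1).

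**(T2)** Let $\zeta$ have independent centered blocks with $\|\zeta_i\|\le\tau$. With probability at least $1-4e^{-u}$,

$$|\zeta^TQ\zeta-E\zeta^TQ\zeta+v^T\zeta|\le C\{(\tau^2\|Q\|_F+\tau\|v\|)\sqrt u+\tau^2\|Q\|u\}.$$

This is the Hanson–Wright inequality of Adamczak (2015), whose convex concentration hypothesis follows from Talagrand's theorem. It also holds, with $\tau=1$, for a standard Gaussian vector.

**(T3)** Any $s\ge m$ real polynomials of degree at most $q$ in $m$ variables take at most $(8eqs/m)^m$ sign vectors in $\{-1,0,1\}^s$. This is Warren's bound, in the form of Goldberg and Jerrum (1995).

### Three lemmas

Let $\mathcal Z=\{X\beta:S_k\beta=0\text{ for all }k\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal Z^\perp$. With $+$ denoting the pseudoinverse, put

$$K_k=\Pi XS_k^+X^T\Pi,\qquad K=\sum_kK_k/\lambda_k,\qquad P=\{\Pi(W+K)\Pi\}^+ .$$

A subscript $0$ on $A$, $P$ or $b$ indicates the same $\lambda$ with $W=I$. Primes refer to a second candidate $\theta'$.

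**Lemma A.1.**

*(i) $I-A=WP$, $\Pi A=KP$, $A=WA^TV$, $\|A\|\le\kappa$ and $\|P\|\le\kappa$. Also $\|A\Sigma^{1/2}\|^2\le\xi$ and $\|\Sigma\|\le\xi$.*

*(ii) If $\lambda=\lambda'$, then $A'-A=A(W-W')P'$. Consequently,*

$$\|A-A'\|\le M\|W-W'\|,\qquad \|b-b'\|\le M\|W-W'\|\|b'\|,$$

*and $\|A'\|_F\le M\|A\|_F$, $\|b'\|\le M\|b\|$.*

*(iii) If $W=W'$, then $\|A-A'\|\le M\|A_0-A_0'\|$ and $\|b-b'\|\le M(\|A_0-A_0'\|\|b_0\|+\|b_0-b_0'\|)$.*

*Proof.* Because the penalties act on separate blocks, the normal equations of (1) say that $v=V\hat e$ lies in $\mathcal Z^\perp$ and that $AY-Kv\in\mathcal Z$. Hence $\Pi(W+K)v=\Pi Y$, so $v=PY$. This gives the first two identities, and the third follows from the symmetry of $P$. Since $0\le P\le V$, the matrix $\tilde A=W^{-1/2}AW^{1/2}$ is symmetric with $0\le\tilde A\le I$. The norm bounds in (i) follow.

For (ii), insert $P-P'=P(W'-W)P'$ into $A'-A=WP-W'P'$, and use $P'\mu=V'b'$.

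For (iii), part (ii) gives $WP=\Lambda P_0$ with $\Lambda=I+A(W-I)$. Thus $b=\Lambda b_0$ and

$$P'-P=P(K-K')P'=V\Lambda(P_0'-P_0)\Lambda'^TV. \qquad\square$$

The next lemma factors all candidates of comparable risk through one matrix. Counting sign patterns is a familiar device in work on parameter tuning; see Balcan et al. (2022). For $r\ge1$, let $\Theta(r)=\{\theta\in\Theta:nR\le r\}$.

**Lemma A.2.** *There are a matrix $\Gamma=(\Gamma^{(0)},\dots,\Gamma^{(m)})$ with square blocks and a vector $b_*$, satisfying $\|\Gamma\|\le C$, $\|\Gamma\|_F^2\le Mr$ and $\|b_*\|^2\le r$, such that for all $\theta\in\Theta(r)$,*

$$A=\Gamma G=\sum_{k=1}^mt_k\Gamma^{(k)}V+\Gamma\tilde G\Gamma^TV,\qquad b=b_*+\sqrt r\,\Gamma g. \tag{4}$$

*Here $t\in(0,1]^m$, $G$, $\tilde G$ and $g$ depend on $\theta$ and have norms at most $M$.*

*Moreover, for $0<\eta\le1$, the set $\Theta(r)$ can be partitioned into at most $\mathcal N(\eta)(Mr/\eta)^C$ cells, on each of which $W$, $V$, $t$, $A$, $b/\sqrt r$, $G$, $\tilde G$ and $g$ vary by at most $M\eta$ in norm.*

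*Proof.* By Lemma A.1(ii), $\|A_0\|_F^2+\|b_0\|^2\le Mr$ on $\Theta(r)$. With $f(x)=x/(1+x)$, we have $A_0=I-\Pi+f(K)$. Let $\lambda_k^*$ be the least value of $\lambda_k$ on $\Theta(r)$, and put $t_k=\lambda_k^*/\lambda_k$. At a candidate attaining $\lambda_k^*$ we have $K\ge K_k/\lambda_k^*$. Monotonicity of eigenvalues therefore gives

$$\dim\mathcal Z+\operatorname{tr}f(K_k/\lambda_k^*)^2\le Mr. \tag{5}$$

Split $K_k/\lambda_k^*=H_k^\eta+E_k^\eta$ spectrally, with $H_k^\eta$ carrying the eigenvalues above $\eta$. By (5), $\operatorname{rank}H_k^\eta\le Mr/\eta^2$ and $\|E_k^1\|_F^2\le Mr$.

*Factorization.* Let $\Gamma^{(0)}$ be the orthogonal projection onto the sum of $\mathcal Z$ and the ranges of the $H_k^1$. Put $\Gamma^{(k)}=(I-\Gamma^{(0)})E_k^1$. The bounds on $\Gamma$ follow from (5). From $\Pi A=KP$,

$$A=\Gamma^{(0)}A+\sum_kt_k\Gamma^{(k)}P. \tag{6}$$

This is $A=\Gamma G$, where $G=(A;t_1P;\dots;t_mP)$ and semicolons denote vertical stacking. Substituting $P=V-VA$ and $A=WG^T\Gamma^TV$ on the right of (6) gives the second form in (4), with $\tilde G=(W;-t_1I;\dots;-t_mI)G^T$.

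Fix any $\theta_*\in\Theta(r)$, and mark its quantities with a subscript $*$. Applying (6) to $b-b_*=(A_*-A)\mu$ gives the formula for $b$, with

$$\sqrt r\,g=(b-b_*;\ t_{*1}V_*b_*-t_1Vb;\ \dots;\ t_{*m}V_*b_*-t_mVb).$$

*Partition.* Put $P^\eta=\Pi(I+\sum_kt_kH_k^\eta)^{-1}\Pi$. The resolvent identity $P^\eta-P_0=P^\eta(\sum_kt_kE_k^\eta)P_0$ gives

$$\|P^\eta-P_0\|\le m\eta,\qquad \|P^\eta\mu-b_0\|\le m\eta\|b_0\|\le M\eta\sqrt r .$$

Let $\mathcal L$ be the sum of the ranges of the $H_k^\eta$, and let $q\le Mr/\eta^2$ be its dimension. The matrix $P^\eta$ preserves $\mathcal L$ and does not depend on $t$ on $\mathcal L^\perp$, so only $q\ge1$ needs attention.

In an orthonormal basis of $\mathcal L$, consider the $q^2$ entries of $P^\eta$ and the $q$ coordinates of $P^\eta\mu/\sqrt r$. They are bounded by $M$ on $\Theta(r)$. By Cramer's rule, they are ratios of polynomials in $t$ of degree at most $q$, with a positive denominator. Compare each of them with all multiples of $\eta/q$ in $[-M-1,M+1]$. This requires the signs of at most $Mq^3/\eta$ polynomials. By (T3), we obtain at most $(Mr/\eta)^C$ classes, and on each class $P^\eta$ and $P^\eta\mu/\sqrt r$ vary by at most $\eta$. Hence $A_0$ and $b_0/\sqrt r$ vary by at most $M\eta$.

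Refine these classes by an $\eta$-grid for $t$ and by a partition of $\mathcal W$ into $\mathcal N(\eta)$ sets of diameter at most $\eta$. Parts (ii) and (iii) of Lemma A.1 then control $A$ and $b/\sqrt r$. The explicit formulas above control the remaining quantities. $\square$

The third lemma is an inequality of Chevet type that needs only second moments. Its proof combines the interpolation of $\ell_1$ and $\ell_2$ bounds for Rademacher sums (Dilworth and Montgomery-Smith, 1993) with a contraction step like that of Lugosi and Mendelson (2019).

**Lemma A.3.** *Let $\zeta$ have independent centered blocks with $E\|\zeta_i\|^2\le\delta^2$. Let $\mathcal V$ be a finite set of block diagonal matrices of norm at most $v$, with entropy integral $J(\mathcal V)$. For any matrix $\Gamma$,*

$$\Big(E\sup_{V\in\mathcal V}\|\Gamma^TV\zeta\|^2\Big)^{1/2}\le C\delta\{v\|\Gamma\|_F+J(\mathcal V)\|\Gamma\|\}.$$

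*Proof.* Let $\Gamma_i$ be the rows of $\Gamma$ belonging to subject $i$. We first show that, for $\nu$ block diagonal matrices $B^{(l)}$ of norm at most one,

$$E\max_{l\le\nu}\|\Gamma^TB^{(l)}\zeta\|\le C\delta\{\|\Gamma\|_F+\|\Gamma\|\sqrt{\log2\nu}\}. \tag{7}$$

By symmetrization, it suffices to bound $E\max_lf_l(s)$, where $f_l(s)=\|\sum_is_i\Gamma_i^TB_i^{(l)}\zeta_i\|$ and the $s_i$ are independent signs. Condition on $\zeta$, and put $\sigma^2=\sum_i\|\Gamma_i\|^2\|\zeta_i\|^2$. Then $E_sf_l^2\le\sigma^2$, so the convex set

$$\mathcal C_l=\{x\in[-1,1]^n:f_l(x)\le2\sigma\}$$

contains $s$ with probability at least $3/4$. By (T1) and Jensen's inequality, $d_*=\max_l\operatorname{dist}(s,\mathcal C_l)$ satisfies $E_sd_*^2\le16\log2\nu$.

Write $s=x+2w$ with $x\in\mathcal C_l$, $|w_i|\le1$ and $\|w\|\le d_*/2$. For $a>0$ and $z\ge0$, let $\phi(z)=\max_{0\le y\le1}(yz-ay^2/2)$. This function is 1-Lipschitz and at most $z^2/(2a)$. Then

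$$f_l(s)\le2\sigma+2\sup_{\|u\|\le1}\sum_i|w_i|\|\Gamma_iu\|\|\zeta_i\|\le2\sigma+2\Upsilon+ad_*^2/4,$$

where $\Upsilon=\sup_{\|u\|\le1}\sum_i\phi(\|\Gamma_iu\|\|\zeta_i\|)$.

Center the sum in $\Upsilon$, symmetrize it with Gaussian multipliers, and apply the Sudakov–Fernique inequality conditionally on $\zeta$. With independent standard Gaussian vectors $z_i$, this gives

$$E\Upsilon\le\frac{\delta^2\|\Gamma\|^2}{2a}+CE\sup_{\|u\|\le1}\sum_i\|\zeta_i\|z_i^T\Gamma_iu\le\frac{\delta^2\|\Gamma\|^2}{2a}+C\delta\|\Gamma\|_F .$$

Since $E\sigma\le\delta\|\Gamma\|_F$, the choice $a=\delta\|\Gamma\|/\sqrt{\log2\nu}$ proves (7).

Now chain along partitions of $\mathcal V$ of diameters $2^{1-j}v$, $j\ge0$, with cardinalities $N_j$. Level $j$ has at most $N_j^2$ links, each of norm at most $C2^{-j}v$. Summing (7) over $j$ gives the stated bound for the first moment of the supremum.

Finally, setting $\zeta_i=0$ changes the supremum by at most $v\|\Gamma_i\|\|\zeta_i\|$. By the Efron–Stein inequality, its variance is at most $v^2\delta^2\|\Gamma\|_F^2$. $\square$

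### Proof of Theorems 2.1 and 2.2(b)

Put $y=F(b-A\varepsilon+D\varepsilon)$. Then $F\hat e=\varepsilon+y$ and $y=b-(A-D)\varepsilon+Dy$. Hence

$$n\operatorname{LsoCV}-\|\varepsilon\|^2=\|y\|^2+2(D^T\varepsilon)^Ty+2\varepsilon^Tb-2\varepsilon^T(A-D)\varepsilon. \tag{8}$$

Let $Z_\theta$ be either $nL$ or the left side of (8), centered at its mean. Fix $r\ge1+J^2$, and put

$$\omega=r/(1+J^2),\qquad \delta_0^2=1+\max_iE\|\varepsilon_i\|^2 .$$

*Step 1: reduction to bounded quadratic forms.* Take $\Gamma$ from Lemma A.2, with row blocks $\Gamma_i$, and put $\gamma_i=\|\Gamma_i\|$. Define

$$\Phi_V\zeta=(\Gamma^T\zeta;\ \Gamma^TV\zeta;\ \gamma_1\zeta_1;\dots;\gamma_n\zeta_n),\qquad \Psi_\theta(\zeta)=(1;\ r^{-1/2}\Phi_V\zeta).$$

Call a family of nonrandom matrices indexed by $\Theta(r)$ *tame* if its norms are at most $M$ and, for every $\eta$, it varies by at most $M\eta$ on each cell of Lemma A.2. Sums and products of tame families are tame. The family $F$ is tame, because $F-F'=F(D-D')F'$.

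Each of $b$, $A\varepsilon$, $D\varepsilon$, $D^T\varepsilon$ and $y$ is $\sqrt r$ times a tame matrix applied to $\Psi_\theta(\varepsilon)$. Indeed, $A=WG^T\Gamma^TV$ and $A_{ii}=\gamma_i(\gamma_i^{-1}\Gamma_i)G_{\cdot i}$, with the convention $0/0=0$.

Let $\circ$ denote deletion of the diagonal blocks. By (4), $\varepsilon^Tb=\varepsilon^Tb_*+\sqrt r\,g^T\Gamma^T\varepsilon$ and

$$\varepsilon^T(A-D)\varepsilon=\sum_kt_k\varepsilon^T\Gamma^{(k)\circ}V\varepsilon+(\Gamma^T\varepsilon)^T\tilde G\,\Gamma^TV\varepsilon-\sum_i\varepsilon_i^T\Gamma_i\tilde G\Gamma_i^TV_i\varepsilon_i .$$

The last sum is a tame quadratic form in $(\gamma_i\varepsilon_i)_i$. Consequently,

$$Z_\theta=r\{q_\theta(\varepsilon)-Eq_\theta(\varepsilon)\}+\mathcal R_\theta,\qquad q_\theta=\Psi_\theta^TQ_\theta\Psi_\theta,$$

with $Q_\theta$ tame. The remainder $\mathcal R_\theta$ is zero for the loss. For (8), it is the centered variable $2\varepsilon^Tb_*-2\sum_kt_k\varepsilon^T\Gamma^{(k)\circ}V\varepsilon$.

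*Step 2: the remainder.* Let $\mathcal I$ be a uniformly random set of subjects, and let $\varepsilon_{\mathcal I}$ be $\varepsilon$ with the other blocks set to zero. Then

$$\varepsilon^T\Gamma^{(k)\circ}V\varepsilon=4E_{\mathcal I}\,\varepsilon_{\mathcal I}^T\Gamma^{(k)}V\varepsilon_{\mathcal I^c}.$$

Condition on $\mathcal I$ and $\varepsilon_{\mathcal I}$, and apply Lemma A.3 with the single column $\Gamma^{(k)T}\varepsilon_{\mathcal I}$. This column has expected norm at most $M\sqrt r$, and the matrices $V$ have entropy integral at most $\kappa^2J$. Therefore

$$E\sup_{\Theta(r)}|\mathcal R_\theta|\le M\delta_0\sqrt r(1+J)\le M\delta_0r\omega^{-1/2}. \tag{9}$$

*Step 3: truncation and discretization.* Put

$$\eta=\omega^{-1/4},\qquad \tau=\omega^{1/16},\qquad \alpha^2=\delta_n(\tau)^2+\delta_0^2\omega^{-1/2}.$$

Let $\bar\varepsilon_i$ be $\varepsilon_i\mathbf 1\{\|\varepsilon_i\|\le\tau\}$ minus its mean. Let $\theta'$ be a fixed representative of the $\eta$-cell containing $\theta$. Write $\bar\Psi=\Psi_{\theta'}(\bar\varepsilon)$ and $U=\sup_{\Theta(r)}\|\Psi_\theta(\varepsilon)-\bar\Psi\|$.

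Apply Lemma A.3 to $\varepsilon-\bar\varepsilon$, whose blocks have second moments at most $\delta_n(\tau)^2$. Apply it also to $\bar\varepsilon$ with the differences $V-V'$, which have norms at most $M\eta$ and entropy integral at most $MJ$. The coordinates $\gamma_i\zeta_i$ are handled directly, since $\sum_i\gamma_i^2\le Mr$. We obtain

$$EU^2\le M\alpha^2,\qquad E\|\bar\Psi\|^2\le M\delta_0^2 .$$

Tameness gives

$$|q_\theta(\varepsilon)-q_{\theta'}(\bar\varepsilon)|\le M(U^2+U\|\bar\Psi\|+\eta\|\bar\Psi\|^2). \tag{10}$$

Since $\eta\delta_0\le\alpha\le2\delta_0$, the right side has expectation at most $M\alpha\delta_0$.

Next, $\|\Phi_V\|\le M$ and $\|\Phi_V\|_F^2\le MTr\le M\delta_0^2r$. For $0<x\le1$, (T2) shows that each of $q_{\theta'}(\bar\varepsilon)$ and $\|\bar\Psi\|^2$ is within $x$ of its mean, except with probability

$$4\exp\{-x^2r\omega^{-1/4}/(M\delta_0^2)\}. \tag{11}$$

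Because $\log\mathcal N(\eta)\le J^2/\eta^2$ and $\omega\le r$, there are at most $\exp(Mr\omega^{-1/2})$ cells.

We claim that, for a sufficiently large $M_1$ of the form $C\kappa^c$,

$$P\Big(\sup_{\Theta(r)}|Z_\theta|>5xr\Big)\le M_1\delta_0^2\alpha^2x^{-4}. \tag{12}$$

We may assume that the right side is less than one. Then $x^2\omega^{1/4}/\delta_0^2>M_1^{1/2}$ and $M\alpha\delta_0\le x$.

By the first inequality, the union of the exceptional events in (11) has probability at most $8\exp(-r\omega^{-1/2})\le8\omega^{-1/2}$. Outside this union, $\|\bar\Psi\|\le M\delta_0$ for all cells. Chebyshev's inequality gives $U\le x/(M\delta_0)$, except with probability $M\delta_0^2\alpha^2/x^2$. On these events, (10) is at most $2x$. The means of its two terms differ by at most $x$. Adding (9), through Markov's inequality, proves (12).

*Step 4: summation over risk levels.* Let $r_0=\inf_\Theta nR$ and $\omega_0=r_0/(1+J^2)\ge1$. Sum (12) over $r=2^jr_0$, $j\ge1$. Since $\delta_n$ is nonincreasing,

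$$P(\Delta_n>20x)\le\frac{M\delta_0^4}{x^4}\Big\{\omega_0^{-1/2}+\int_{\omega_0^{1/16}}^\infty\delta_n(\tau)^2\frac{d\tau}{\tau}\Big\}. \tag{13}$$

Under the hypotheses of Theorem 2.1, $M$ and $\delta_0$ are bounded and $\omega_0\to\infty$. So (13) tends to zero.

Under (X1), Minkowski's inequality gives $E\|\varepsilon_i\|^4\le K_0(\operatorname{tr}\Sigma_i)^2$. Hence $\delta_n(\tau)^2\le K_0\delta_0^4/\tau^2$, while $\delta_0^2\le2\kappa T$. The bound (13) is then $O\{(\kappa T)^cx^{-4}\omega_0^{-1/8}\}$, which proves Theorem 2.2(b). $\square$

### Proof of Theorem 2.2(a)

Let $e=\Sigma^{-1/2}\varepsilon$ and $B=F(A-D)\Sigma^{1/2}$, so that $y=Fb-Be$. Both versions of $Z_\theta$ have the form $e^TQe-\operatorname{tr}Q+v^Te$, where

$$(Q,v)=(\Sigma^{1/2}A^TA\Sigma^{1/2},\ -2\Sigma^{1/2}A^Tb)\quad\text{or}\quad(B^TB-2\Sigma^{1/2}B,\ 2(\Sigma^{1/2}-B^T)Fb).$$

Taking the block diagonal part of a matrix increases neither of its norms. Hence Lemma A.1(i) gives

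$$\|Q\|\le C\xi,\qquad \|Q\|_F^2+\|v\|^2\le C\xi\,nR. \tag{14}$$

Put $\rho_j=2^j\rho$, and consider the candidates with $\rho_j\le nR/\xi<2\rho_j$. Since $1/\kappa\le\xi\le\kappa^3$, they lie in $\Theta(r)$ for $r=2\kappa^3\rho_j$. On an $\eta$-cell,

$$\|A-A'\|_F=\|\Gamma(G-G')\|_F\le M\eta\sqrt r .$$

It follows that $\|Q-Q'\|\le M\eta$ and $\|Q-Q'\|_F+\|v-v'\|\le M\eta\sqrt{\rho_j}$.

With this $M$, use the partitions at $\eta_l=2^{-l}/(\kappa M)$, $l\ge0$. The logarithm of the number of cells at level $l$ is at most $C\{d(\log\kappa+l)+\log\rho_j\}$. Chain $\theta$ through the representatives of its cells. By (14) and the preceding bounds, the term at level $l$, including the initial term, has

$$\|Q\|\le C2^{-l}\xi,\qquad \|Q\|_F+\|v\|\le C2^{-l}\xi\sqrt{\rho_j},$$

where $\xi$ is evaluated at $\theta$ itself.

Apply (T2) to every term with $u_l=C\{d(\log\kappa+l)+\log\rho_j\}+u$, taking $C$ large. Outside an event of probability $Ce^{-u}/\rho_j$, all these candidates satisfy

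$$|Z_\theta|\le C\xi(\sqrt{\rho_ju_0}+u_0).$$

Divide by $nR\ge\xi\rho_j$ and sum the probabilities over $j\ge0$. The ratio $u_0/\rho_j$ is largest at $j=0$, up to a constant factor. This gives the stated rate. $\square$

### Proof of Proposition 2.1

The representation above and (14) do not use normality. The linear term and the off-diagonal blocks of $Q$ contribute a variance of at most $C\xi nR=o\{(nR)^2\}$.

The matrix $\Sigma^{1/2}B$ has zero diagonal blocks. So in both cases $Q_{ii}$ is positive semi-definite, with

$$\operatorname{tr}Q_{ii}\le C\|A_{\cdot i}\Sigma_i^{1/2}\|_F^2\le C\xi\operatorname{tr}(\tilde A^2)_{ii}\le C\xi\operatorname{tr}A_{ii}=o(nR),$$

and $\sum_i\operatorname{tr}Q_{ii}\le CnR$. The variables $e_i^TQ_{ii}e_i/\operatorname{tr}Q_{ii}$ are convex combinations of variables $(u^Te_i)^2$. They are therefore independent and uniformly integrable, with mean one. The weak law for weighted sums completes the proof. $\square$

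### Proof of Corollary 2.1

We have $|L/R-1|\le\Delta_n$ and

$$|(\operatorname{LsoCV}-L-\varepsilon^T\varepsilon/n)-(R^--R)|\le\Delta_nR .$$

This proves (i). If the supremum in (3) equals $z<1$, then $(1-z)L(\hat\theta)\le(1+z)\inf_{\hat\Theta}L$, which proves (ii).

For (iii), the matrices $D\Sigma^{1/2}$ and $(A-D)\Sigma^{1/2}$ have disjoint supports. Hence

$$nR^-=\{1+O(\|D\|)\}(nR-\|D\Sigma^{1/2}\|_F^2),$$

which gives the equivalence. The claim about (X2), (X4) and (X5) follows from

$$\|A_{ii}\|^2\le\|W\|\|V\|(\operatorname{tr}A_{ii})^2,\qquad \|A_{ii}\Sigma_i^{1/2}\|_F^2\le\xi(\operatorname{tr}A_{ii})^2 .$$

Finally, $F=I+D+DFD$ gives

$$n|\operatorname{LsoCV}-\operatorname{LsoCV}^*|\le C(\|D\hat e\|^2+\|D^T\hat e\|^2)\le C(\|D\|^2nL+\|D\varepsilon\|^2+\|D^T\varepsilon\|^2).$$

The sum of the last two terms has the form $rq_\theta(\varepsilon)$ of Step 1. By Steps 3 and 4, it is uniformly within $o_p(nR)$ of its mean. That mean is at most $2\kappa^2\|D\Sigma^{1/2}\|_F^2=o(nR)$. $\square$

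### Proof of Theorem 3.1(a) and (b)

The idea is to make the bias point in many orthogonal directions as $\lambda$ varies, while the variance hardly changes.

*Construction.* Let $p\to\infty$, $n=p^5$, $T=p^7$ and $w=T+1$. Take $\Sigma_i=I+\mathbf 1\mathbf 1^T$. Rescaling $W$ only rescales $\lambda$, so we may compute with $W=\Sigma$. Then $\xi=w$. Let $\mathcal B$ be the space of vectors that are constant within subjects. The matrix $\Sigma$ acts as $w$ on $\mathcal B$ and as $1$ on $\mathcal B^\perp$.

Let $\varepsilon_i$ be the sum of $\sqrt{w/T}\,\chi_i\mathbf 1$ and an independent standard Gaussian vector in $\mathbf 1^\perp$. The $\chi_i$ are independent, identically distributed and symmetric, with variance one.

- In case (a), $\chi_i$ is Gaussian, $H=2\log p$ and $\bar a=7a/2$.
- In case (b), $|\chi_i|=p^{1/5}$ with probability $p^{-4/5}$, and otherwise $|\chi_i|$ equals a constant at most one. Here $H=p^{2/5}/2$ and $\bar a=1$.

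In both cases $E\chi_i^4\le3$, so (X1) holds.

Let $u_*,u_0,\dots,u_{p-1}\in\mathcal B$ be the normalized differences of the indicators of disjoint pairs of subjects, and put $u_p=0$. The variables $z_k=u_k^T\varepsilon/\sqrt w$, $0\le k<p$, are independent copies of $(\chi_1-\chi_2)/\sqrt2$. In both cases,

$$\min_kz_k/\sqrt H\to-1,\qquad \max_k|z_k|/\sqrt H\to1\quad\text{in probability}. \tag{15}$$

For (b), note that large values of both signs occur with probability tending to one, while the probability that some pair contains two large values tends to zero.

The design consists of the intercept $x_0=\sqrt{w/(nT)}\,\mathbf 1$ and the columns

$$x_k=v_k+p^{-3}\sqrt{wH}\,(u_{k-1}-u_k),\qquad 1\le k\le p .$$

Here $v_k=n^{-1/2}(c_k;\dots;c_k)$ with $c_k\in\mathbf 1^\perp\subset\mathbb R^T$. In the inner product defined by $V$, the second terms have a Gram matrix of norm at most $4H/p^6<1$. We can therefore choose the $c_k$ so that $x_0,\dots,x_p$ are $V$-orthonormal and the $c_k$ have a Gram matrix at most $I$.

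Take the penalty $\lambda\sum_{k\ge1}p^{2k}\beta_k^2$ and the mean

$$\mu=\sqrt{\bar awH}\,u_*+p^3\sum_{k\ge1}x_k .$$

Then $A=\sum_{k=0}^ps_kx_kx_k^TV$, where $s_0=1$ and $s_k=(1+\lambda p^{2k})^{-1}$. Put $\pi_k=s_k-s_{k+1}\ge0$ for $0\le k<p$, so that $\|\pi\|_1\le1$. Summation by parts gives

$$b=\sqrt{wH}\Big(\sqrt{\bar a}\,u_*+\sum_{k<p}\pi_ku_k\Big)+b^\perp,\qquad b^\perp=p^3\sum_{k\ge1}(1-s_k)v_k, \tag{16}$$

and $\|b^\perp\|^2\le p^7\le w$.

*The conditions.* Each block of each column satisfies $x_{ki}^TV_ix_{ki}\le2/n$. So $\operatorname{tr}A_{ii}\le2\operatorname{tr}A/n$, and $\operatorname{tr}A\le p+1$. This gives (X2), (X5) and $\|D\|=O(p^{-1/2})$. The intercept gives $\|A\Sigma^{1/2}\|_F^2\ge w$, whence (X4). By (16), $\rho\ge\bar aH$. This gives (X3) and the stated lower bounds on $\rho$ for large $p$.

*The criterion.* The following estimates are uniform in $\lambda$, because we bound each $s_k$ by one and sum over $k$. We have $\|x_0\|^2=w$ and $\|x_k\|\le Cp$ for $k\ge1$. Hence

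$$\|A\varepsilon\|=O_p(\sqrt w+p^2)=O_p(\sqrt w),\qquad \varepsilon^Tb^\perp=O_p(p^4).$$

The variable $\varepsilon^T(x_kx_k^TV)^\circ\varepsilon$ is centered, with variance at most $2w\|x_k\|^2$. So $\varepsilon^T(A-D)\varepsilon=O_p(w)$.

The block diagonal part $D_k$ of $x_kx_k^TV$ satisfies

$$E\|D_k\varepsilon\|^2\le2\|x_k\|^2/n,\qquad E\|D_k^T\varepsilon\|^2\le2w\|x_k\|^2/n,$$

and $D_0$ is symmetric. So $\|D\varepsilon\|+\|D^T\varepsilon\|=O_p(p^2\sqrt{w/n})=o_p(\sqrt w)$.

Since $H\to\infty$, (8) and (16) now give, uniformly in $\lambda$,

$$\frac{nL}{wH}=\bar a+\|\pi\|^2+o_p(1),\qquad \frac{n\operatorname{LsoCV}-\|\varepsilon\|^2}{wH}=\bar a+\|\pi\|^2+\frac{2\pi^Tz}{\sqrt H}+o_p(1).$$

At $\lambda=p^{-2k-1}$ we have $\pi_k\ge1-2/p$. By (15), the minimum of the second expression is at most $\bar a-1+o_p(1)$. By (15) again, the minimizer must have $\|\pi\|_1\ge1/2-o_p(1)$.

For any $\lambda$, at most one index has $\lambda p^{2k}\in(1/p,p)$. So two entries of $\pi$ carry all but $2/p$ of its mass, and the minimizer has $\|\pi\|^2\ge1/8-o_p(1)$. At $\lambda=0$, on the other hand, $\pi=0$. The loss ratio is therefore at least $1+1/(8\bar a)-o_p(1)$. This proves (a) and (b). $\square$

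### Proof of Theorem 3.1(c)

Take $\mu=0$, no penalty and $p\to\infty$ coefficients. Each coefficient is the common mean of its own $2p$ subjects, who are split into two groups of size $p$. For each of the first $d=\lfloor ap\rfloor$ coefficients, the working correlation in the first group is either $0$ or $-1/2$. All other working correlations are $0$.

Then $|\mathcal W|=2^d$, the diameter of $\mathcal W$ is $1/2$, and $J^2\le d$. Also $nR\ge p$, $\operatorname{tr}A=p$, $n=2p^2$ and $\operatorname{tr}A_{ii}\le1/p$. So (X1)–(X5) hold, and $J^2\le a\inf nR$.

Both the loss and LsoCV are sums over the coefficients. For one coefficient, let $z_+$ and $z_-$ be the standardized sum and difference of the two group totals. The two choices give the first group weight $1/2$ or $2/3$, and they contribute $z_+^2$ or $(z_++z_-/3)^2$ to $nL$.

The second choice increases the residual sum of squares by $z_-^2/9$. For either choice, $A_{ii}=\varpi_i\mathbf 1\mathbf 1^T/2$, where the weights $\varpi_i=O(1/p)$ sum to one. So the contribution to $n\operatorname{LsoCV}$ exceeds the residual sum of squares by $2+o_p(1)$. Hence LsoCV makes the first choice with probability tending to one.

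The contributions of different coefficients are independent and have bounded variances. Therefore, in probability,

$$nL(\hat\theta)/p\to1,\qquad \inf_\Theta nL/p\to1-aE\{z_+^2-(z_++z_-/3)^2\}_+\in(0,1). \qquad\square$$
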